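\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title[Interior points of fractional Brownian images]
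{Interior Points of Fractional Brownian Images at the Critical Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which weighted capacities force the fractional Brownian image
of a compact set to contain a ball. For index $H$ and values in $\R^d$,
positive capacity for the kernel $r^{-Hd}w(\log(1/r))$ is sufficient for
all compact sets exactly when $\int^\infty du/w(u)<\infty$. It is necessary
for all porous sets exactly when $w(u)=O(u)$. For porous homogeneous sets
we obtain a necessary and sufficient series test in the covering numbers,
which also decides the continuity of local time. In particular, there are
compact sets whose image under linear Brownian motion is almost surely a
nowhere dense set of positive measure. We also settle the critical index for
Cantor sets with delayed contractions.
\end{abstract}
\maketitle

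\section{Introduction}

This paper asks when the image of a fixed compact set under fractional
Brownian motion has an interior point. Hausdorff dimension gives the answer
except at one critical value, and that value is our subject.

\subsection{Capacities and notation}

Let $B_H:\R\to\R^d$ have independent coordinates, each a fractional Brownian
motion of index $H$. Throughout,
\[
 \alpha=Hd<1,
\]
and $E$ is a nonempty compact subset of $[0,1]$. Linear Brownian motion is
the case $H=1/2$, $d=1$.

A \emph{weight} is a nondecreasing function $w:[0,\infty)\to[1,\infty)$ with
$\sup_u w(2u)/w(u)<\infty$. We write $\Capa_w(E)>0$ if some probability
measure $\mu$ on $E$ has finite energy
\[
 \mathcal E_w(\mu)=\iint |s-t|^{-\alpha}\,
      w\Bigl(\log_2\frac1{|s-t|}\Bigr)\dd\mu(s)\dd\mu(t),
\]
and $\Capa_w(E)=0$ otherwise. Thus $\Capa_1$ is the Riesz capacity of order
$\alpha$, and $\Capa_{1+u}$ carries one additional logarithm.

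The set $E$ is \emph{porous} if, for some $c>0$, every interval $J$ contains
an interval of length $c|J|$ disjoint from $E$. Equivalently, its Assouad
dimension is less than one. It is \emph{homogeneous} if it carries a
probability measure $\mu$, called a \emph{homogeneous measure}, with
\[
 \mu(B(t,r))\le C\mu(B(t',r))\qquad(t,t'\in E,\ r>0).
\]
Symmetric Cantor sets with contraction ratios bounded away from $1/2$ have
both properties.

Let $\cN(r)$ be the least number of intervals of length $r$ covering $E$.
Put
\begin{equation}\label{eq:D}
 N_n=2^{-\alpha n}\cN(2^{-n}),\qquad
 e_j=\sum_{2^j\le n<2^{j+1}}\frac1{N_n},\qquad
 \mathcal D(E)=\sum_{j\ge0}(2^je_j)^{1/2}.
\end{equation}

\subsection{Main results}

If $\dim_HE<\alpha$, then $B_H(E)$ is Lebesgue null. If $\dim_HE>\alpha$,
it has interior points \cite{Kaufman,Pitt,Kahane}. At the critical
dimension, it is classical that
\begin{equation}\label{eq:classical}
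 \Capa_1(E)>0\quad\Longrightarrow\quad
 B_H(E)\text{ has positive Lebesgue measure almost surely}.
\end{equation}
Indeed, the Fourier transform of $(B_H)_*\mu$ has expected squared $L^2$
norm equal to a constant times $\mathcal E_1(\mu)$. Interior points turn out
to require one further logarithm.

\begin{maintheorem}[Capacity tests for interior points]\label{main:capacity}
\leavevmode
\begin{enumerate}
\item Let $w$ be a weight with $\int_1^\infty du/w(u)<\infty$. If
$\Capa_w(E)>0$, there is a probability measure $\mu$ on $E$ such that
$(B_H)_*\mu$ almost surely has a continuous density. In particular,
$B_H(E)$ almost surely has nonempty interior.
\item If $E$ is porous and $\Capa_{1+u}(E)=0$, then $B_H(E)$ is almost
surely nowhere dense.
\end{enumerate}
\end{maintheorem}

For homogeneous sets the gap between the two tests closes.

\begin{maintheorem}[An exact test]\label{main:exact}
Let $E$ be porous, with a homogeneous measure $\mu$.
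\begin{enumerate}
\item If $\mathcal D(E)<\infty$, then almost surely $(B_H)_*\mu$ has a
continuous density and $B_H(E)$ has nonempty interior.
\item If $\mathcal D(E)=\infty$, then $B_H(E)$ is almost surely nowhere
dense.
\end{enumerate}
\end{maintheorem}

For example, if $N_n\sim n^2(\log n)^\gamma$, the image has interior exactly
when $\gamma>2$. If $N_n\sim n^\gamma$ with $1<\gamma\le2$, then almost
surely
\[
 B_H(E)\ \text{is nowhere dense and has positive Lebesgue measure}.
\]
Lemma~\ref{lem:digits} constructs such sets by restricting binary digits.
So positive measure does not imply interior for Brownian images.

Neither half of Theorem~\ref{main:capacity} can be improved.

\begin{maintheorem}[Sufficient and necessary weights]\label{main:optimal}
Let $w$ be a weight.
\begin{enumerate}
\item The condition $\Capa_w(E)>0$ implies that $B_H(E)$ almost surely has
interior, for every compact $E$, if and only if
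$\int_1^\infty du/w(u)<\infty$.
\item The condition $\Capa_w(E)=0$ implies that $B_H(E)$ is almost surely
nowhere dense, for every porous compact $E$, if and only if $w(u)=O(u)$ as
$u\to\infty$.
\end{enumerate}
In both parts the counterexamples are porous and homogeneous. Consequently,
no single capacity $\Capa_w$ characterizes the existence of interior points.
\end{maintheorem}

Finally, consider the Cantor sets $E_{\beta,M}$ of \cite{BBFLX}, with $d=1$.
Zhao, Zhao, Zhou and Zang \cite{ZZZZ} showed that the intermediate dimensions
of $B_H(E_{\beta,M})$ at positive parameters equal one exactly when
$H\le\log2/\log M$. Corollary~\ref{cor:delayed} shows that the image contains
an interval throughout this range, including its critical endpoint.

\subsection{Relation to previous work}

Kaufman \cite{Kaufman} proved that the linear Brownian image of a set of
dimension greater than $1/2$ has interior. Pitt \cite{Pitt} and Kahane
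\cite[Chapter~18]{Kahane} treated fractional Brownian motion, and Shieh and
Xiao \cite{SX} treated more general Gaussian fields. These results assume
$\dim_HE>\alpha$. For fractional Brownian motion on the line they are
contained in Theorem~\ref{main:capacity}(1). For linear Brownian motion, the
converse of \eqref{eq:classical} also holds; see \cite{Hawkes,Kahane}. We
know of no earlier exact test for interior points at the critical dimension,
and of no earlier fixed compact set whose Brownian image has positive measure
and empty interior.

The closest precedent is discrete. Benjamini and Kesten \cite{BK} constructed
randomly labelled trees on which a large set of infinite words can be read,
although not every word can. For deterministic sets, \cite{BBFLX} gives a
bi-Lipschitz attractor in $\R$ with positive measure and empty interior. The
series \eqref{eq:D} has the form of the classical block condition for
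continuity of random Fourier series \cite[Chapter~7]{Kahane}. Barlow
\cite{Barlow} showed that an entropy condition of the same kind decides the
continuity of L\'evy local times.

Several tools are borrowed. The decomposition of a Gaussian field by scale is
standard in multiplicative chaos. The second-moment selection of an uncovered
point follows Billard's method for random coverings
\cite[Chapter~11]{Kahane}. The link between capacity and electrical networks
on trees is due to Lyons \cite{Lyons}. Slowly varying digit frequencies, used
in Corollary~\ref{cor:delayed}, appear in \cite{Peres,ZZZZ}.

The mechanism is as follows. About $N_n$ intervals of length $2^{-n}$ are
mapped near a typical point $x$. By choosing $x$, one can realize any
deviation of this population whose probability, up to generation $n$, is at
least $e^{-\delta n}$. Between generations $2^j$ and $2^{j+1}$, such a
deviation changes the local time by about $(2^je_j)^{1/2}$.
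Part~\ref{part:local} shows that larger changes occur at no point.
Part~\ref{part:holes} realizes changes of this size by a drift that pushes
the population away from $x$. Its main estimate, Lemma~\ref{lem:occupation},
measures the effect of the drift by a Jacobian in the variable $x$.

\subsection{Conventions and organization}

We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ for
$a\lesssim b\lesssim a$. Constants may depend on $H$, $d$, the set $E$, and
the weight. Balls are closed.

We use two standard inequalities. If $Z$ is a continuous local martingale
with $Z_0=0$, then
\begin{equation}\label{eq:expmart}
 \Prob\Bigl\{\sup_u\bigl(Z_u-\theta\langle Z\rangle_u\bigr)\ge a\Bigr\}
 \le e^{-2\theta a}\qquad(\theta,a>0).
\end{equation}
If $S$ is an almost surely finite supremum of countably many jointly Gaussian
centred variables, each of variance at most $L^2$, then \cite{Ledoux}
\begin{equation}\label{eq:gauss}
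 \E e^{\lambda(S-\E S)}\le e^{\lambda^2L^2/2}\qquad(\lambda>0).
\end{equation}

Part~\ref{part:local} proves the first halves of
Theorems~\ref{main:capacity} and~\ref{main:exact}, and
Part~\ref{part:holes} proves the second halves. Part~\ref{part:examples}
contains Theorem~\ref{main:optimal} and the application.

\part{Continuous local times}\label{part:local}

\section{Martingales indexed by scale}

\subsection{A white-noise representation}

Fix a smooth $\psi\ge0$ supported in $[-1/8,1/8]$ with $\|\psi\|_2=1$. Put
$K(t)=\int\psi(s)\psi(s+t)\dd s$. Let $W$ be an $\R^d$-valued white noise on
the $(v,s)$-plane, and define
\[
 h_t(v,s)=2^{(1/2-H)v}
 \bigl\{\psi(2^v(t-s))-\one_{\{v<0\}}\psi(-2^vs)\bigr\},
 \qquad X(t)=W(h_t).
\]
Then
\begin{align}
 \|h_t-h_{t'}\|_2^2
 &=2\int_\R2^{-2Hv}\{1-K(2^v(t-t'))\}\dd v=c|t-t'|^{2H},\notag\\
 \bigl\|(h_t-h_{t'})\one_{\{m\le v<m+1\}}\bigr\|_2
 &\lesssim2^{-Hm}\min\{1,2^m|t-t'|\}\qquad(m\in\mathbb Z).
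 \label{eq:layer}
\end{align}
Thus $X-X(0)$ is a positive multiple of a fractional Brownian motion. Our
assertions are invariant under translations and dilations of $\R^d$, so we
prove them for a continuous version of $X$.

For $u\ge0$ put $X_u(t)=W(h_t\one_{\{v<u\}})$. The remainder $X(t)-X_u(t)$
is independent of the noise in $\{v<u\}$. Its density $p_u$ is centred
Gaussian, with variance a constant times $2^{-2Hu}$ in each coordinate. For a
probability measure $\mu$ on $[0,1]$, put
\[
 L_u(x)=\int p_u(X_u(t)-x)\dd\mu(t),\qquad
 \kappa_u(t)=2^{\alpha u}\mu(B(t,2^{-u})).
\]

\begin{lemma}[Quadratic variation]\label{lem:bracket}
There is $C_0=C_0(H,d)$ with the following property. Let $\varphi_u(t)$,
$u\ge u_0$, be a deterministic Borel function with $|\varphi|\le2$, locally
Lipschitz in $u$ uniformly in $t$. For fixed $x$, the process
$V_u=\int\varphi_u(t)p_u(X_u(t)-x)\dd\mu(t)$ satisfies
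\[
 \dd V_u=\dd Z_u+
 \Bigl(\int\partial_u\varphi_u(t)\,p_u(X_u(t)-x)\dd\mu(t)\Bigr)\dd u,
\]
where $Z$ is a continuous martingale with
\[
 \frac{\dd\langle Z\rangle_u}{\dd u}
 \le C_0\int\kappa_u(t)\,p_u(X_u(t)-x)\dd\mu(t).
\]
\end{lemma}

\begin{proof}
Write $G_t=\nabla p_u(X_u(t)-x)$. By It\^o's formula and the heat equation,
$\dd p_u(X_u(t)-x)=G_t\cdot\dd X_u(t)$. The integrands are bounded on bounded
$u$-intervals, so stochastic Fubini gives the decomposition, with
\[
 \frac{\dd\langle Z\rangle_u}{\dd u}
 =2^{-2Hu}\iint\varphi_u(s)\varphi_u(t)\,G_s\cdot G_t\,
   K(2^u(s-t))\dd\mu(s)\dd\mu(t).
\]
Now use $|K|\le\one_{[-1,1]}$, $2|G_s\cdot G_t|\le|G_s|^2+|G_t|^2$, and the
pointwise bound $2^{-2Hu}|\nabla p_u|^2\lesssim2^{\alpha u}p_u$.
\end{proof}

\subsection{A continuity criterion}

\begin{proposition}\label{prop:continuity}
Suppose that there are $\theta_j>0$ with $\sum_j2^j/\theta_j<\infty$ and
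\begin{equation}\label{eq:tail}
 \lim_{j\to\infty}\ \sup_{t\in\supp\mu}\
 \sum_{i\ge j}\theta_i\int_{2^i}^{2^{i+1}}\kappa_u(t)\dd u=0.
\end{equation}
Then almost surely $X_*\mu$ has a continuous density, and $X(\supp\mu)$ has
nonempty interior.
\end{proposition}

\begin{proof}
Put $\theta(u)=\theta_j$ on $[2^j,2^{j+1})$, and define
\[
 \varphi_u^\pm(t)=1\pm C_0\int_u^\infty\theta(v)\kappa_v(t)\dd v,
 \qquad
 V_u^\pm(x)=\int\varphi_u^\pm(t)p_u(X_u(t)-x)\dd\mu(t).
\]
By \eqref{eq:tail}, $\eps_j=\sup_{t\in\supp\mu}|\varphi^\pm_{2^j}(t)-1|$
tends to zero. Consider only $j$ with $\eps_j\le1$.

By Lemma~\ref{lem:bracket}, the drift of $\pm V^\pm$ is at most
$-\theta(u)$ times the rate of its quadratic variation. Apply
\eqref{eq:expmart} on $[2^j,2^{j+1}]$ with $a_j=(d+2)^22^j/\theta_j$. For
each $x$ and each sign,
\[
 \Prob\bigl\{\pm\bigl(V^\pm_{2^{j+1}}(x)-V^\pm_{2^j}(x)\bigr)\ge a_j\bigr\}
 \le\exp\{-2(d+2)^22^j\}.
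\]

Fix a cube in $\R^d$ and a grid in it of mesh $2^{-(d+2)2^{j+1}}$. The grid
has $O(\exp\{2d(d+2)2^j\})$ points. For $u\le2^{j+1}$, the function
$V_u^\pm$ has Lipschitz constant $O(2^{(d+1)2^{j+1}})$. By Borel--Cantelli,
almost surely, for all large $j$ and all $x$ in the cube,
\[
 \pm\bigl(V^\pm_{2^{j+1}}(x)-V^\pm_{2^j}(x)\bigr)\le a_j+C2^{-2^{j+1}}.
\]
The right sides are summable. Let $b_j$ be their sum from $j$ onward. Since
$V_u^-\le L_u\le V_u^+$, we obtain, for all large $j$ and all $i>j$,
\[
 (1-\eps_j)L_{2^j}(x)-b_j\le L_{2^i}(x)\le(1+\eps_j)L_{2^j}(x)+b_j.
\]
Thus the functions $L_{2^i}$ are uniformly bounded on the cube, and hence
uniformly Cauchy there. They converge locally uniformly to a continuous
function $L$.

Almost surely $X_{2^i}(t)\to X(t)$ for $\mu$-almost every $t$, so
$L_{2^i}(x)\dd x$ converges weakly to $X_*\mu$. Therefore $L$ is the density
of $X_*\mu$. The nonempty open set $\{L>0\}$ lies in the compact set
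$X(\supp\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:capacity}(1)]
Let $\mathcal E_w(\mu)<\infty$ and put $\theta_j=w(2^j)$. The integral
condition gives $\sum_j2^j/\theta_j<\infty$. Since $w$ is nondecreasing,
\[
 \sum_j\theta_j\int_{2^j}^{2^{j+1}}\kappa_u(t)\dd u
 \le\int_0^\infty w(u)\kappa_u(t)\dd u
 \lesssim\int|s-t|^{-\alpha}w\Bigl(\log_2\frac1{|s-t|}\Bigr)\dd\mu(s).
\]
This is finite for $\mu$-almost every $t$. By Egorov's theorem, the series on
the left converges uniformly on a compact set of positive measure. The
normalized restriction of $\mu$ to that set satisfies \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:exact}(1)]
Homogeneity and a maximal separated set give $\mu(B(t,r))\sim1/\cN(r)$ for
$t\in E$. Hence $\kappa_u(t)\lesssim1/N_n$ for $n\le u\le n+1$. Take
$\theta_j=(2^j/e_j)^{1/2}$. Then
$\sum_j2^j/\theta_j=\sum_j\theta_je_j=\mathcal D(E)<\infty$, and
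Proposition~\ref{prop:continuity} applies.
\end{proof}

\part{Uncovered points}\label{part:holes}

\section{Changes of measure on a cluster tree}

Throughout this part $E$ is porous.

\subsection{Independent shifts of clusters}

Cut $E$ at every gap of length greater than $2^{-n}$. The resulting compact
sets are the \emph{clusters of generation $n$}, and $\cC_n$ denotes their
collection. Distinct members of $\cC_n$ are more than $2^{-n}$ apart, and
porosity bounds their diameters by $C2^{-n}$. Hence
$\#\cC_n\sim\cN(2^{-n})$.

We treat clusters of different generations as different vertices of a tree,
even when they agree as sets. Write $n(I)$ for the generation of $I$, and
$J\prec I$ if $J$ is a strict ancestor of $I$. Choose a point $t_I$ in each
cluster.

For $I\in\cC_n$, let $\mathbf e_I$ be the $L^2$-normalized indicator of
\[
 [n,n+1)\times[\min I-2^{-n-2},\ \max I+2^{-n-2}].
\]
These rectangles are disjoint, so the vectors $\xi_I=W(\mathbf e_I)$ are
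independent and standard Gaussian. The support condition on $\psi$ gives
\begin{equation}\label{eq:shift}
 \langle h_t,\mathbf e_I\rangle=2^{-Hn}\gamma_I\one_I(t)\qquad(t\in E),
\end{equation}
with constants $\gamma_I\sim1$. Indeed, for $t\in I$ and $n\le v<n+1$, the
function $s\mapsto\psi(2^v(t-s))$ is supported in the second factor of the
rectangle. For $t\in E\setminus I$ it vanishes there.

Fix $n_0\ge1$. A \emph{cut} is a finite set $\Pi$ of clusters of generations
at least $n_0$ that meets every infinite line of descent exactly once. Let
$\cT$ consist of $\Pi$ and its ancestors of generation at least $n_0$. Sums
and products over clusters below range over $\cT$. By \eqref{eq:shift},
\[
 X(t)=R(t)+\sum_I2^{-Hn(I)}\gamma_I\xi_I\one_I(t)\qquad(t\in E),
\]
where $R$ is a continuous Gaussian process on $E$, independent of
$(\xi_I)_{I\in\cT}$. Let $\cG_n=\sigma(R,\ \xi_J:n(J)<n)$. For $I\in\cT$ of
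generation $n$, define the $\cG_n$-measurable quantities
\begin{gather*}
 X_I(t)=R(t)+\sum_{J\prec I}2^{-Hn(J)}\gamma_J\xi_J\qquad(t\in I),\\
 y_I(x)=2^{Hn}\bigl(X_I(t_I)-x\bigr),\qquad
 \omega_I=2^{Hn}\sup_{t,t'\in I}|R(t)-R(t')|.
\end{gather*}
All implicit constants in this part are independent of $n_0$ and $\Pi$.

\begin{lemma}[Oscillations along a line of descent]\label{lem:osc}
For $I\in\cT$ we have $\Prob\{\omega_I>z\}\le Ce^{-cz^2}$. Let
$J_{n_0}\prec\dots\prec J_n=I$ be the successive ancestors of $I$, and put
\[
 \Omega_k=\omega_{J_k}+\sum_{i=k}^{n-1}2^{-H(i-k)}\gamma_{J_i}|\xi_{J_i}|.
\]
There is a constant $C_*$ such that, for all $f_k,\lambda\in[0,1]$,
\[
 \E\exp\Bigl(\lambda\sum_{k<n}f_k\Omega_k\Bigr)
 \le\exp\Bigl(C_*\lambda\sum_{k<n}f_k\Bigr).
\]
\end{lemma}

\begin{proof}
On $E$ we have $R=\E[X\mid R]$. Jensen's inequality and scaling give
$\E\,\omega_J\lesssim1$, and hence $\E\,\Omega_k\lesssim1$.

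Replace the noise $W$ by a function $\vartheta\in L^2(\R^2;\R^d)$, and write
$\omega_J(\vartheta)$ and $\Omega_k(\vartheta)$ for the resulting values.
Then $R(t)$ becomes $\langle h_t,\vartheta'\rangle$, where $\vartheta'$ is the
component of $\vartheta$ orthogonal to all $\mathbf e_J$, $J\in\cT$. By
\eqref{eq:layer},
\[
 \omega_{J_k}(\vartheta)\lesssim
 \sum_{m\in\mathbb Z}2^{-\min\{H,1-H\}|m-k|}
 \bigl\|\vartheta'\one_{\{m\le v<m+1\}}\bigr\|_2.
\]
The inequalities of Young and Bessel now give
$\sum_{k\le n}\Omega_k(\vartheta)^2\lesssim\|\vartheta\|_2^2$.

Thus $\omega_I$ satisfies \eqref{eq:gauss} with $L\lesssim1$, which gives the
tail bound. Similarly, $S=\sum_kf_k\Omega_k$ satisfies \eqref{eq:gauss} with
$L^2\lesssim\sum f_k^2\le\sum f_k$, and $\E S\lesssim\sum f_k$.
\end{proof}

\subsection{Plans and their costs}

Fix a smooth $g_1:\R^d\to\R^d$ with $|g_1|\le4$, equal to the identity for
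$|y|\le3$ and to zero for $|y|\ge4$. Put $C_1=\sup\|Dg_1\|$ and
$C_2=\frac12+2dC_1$. Fix $f_0>0$ and $A\ge1$ with
\begin{equation}\label{eq:constants}
 C_1f_0\le\tfrac12,\qquad 4f_0\le1-2^{-H},\qquad C_2f_0\le H\log2,
 \qquad A\ge4C_2\max\{1,C_*\}.
\end{equation}
Let $g(y)=Ag_1(y/A)$. We always take $n_0\ge4A$, and so large that
$n2^{-Hn}$ decreases for $n\ge n_0$.

A \emph{plan} consists of a cut $\Pi$ and deterministic numbers
$f_I\in[0,f_0]$ for $I\in\cT\setminus\Pi$. Put $f_I=1$ for $I\in\Pi$, and
\[
 F_I=\sum_{J\prec I}f_J.
\]
For $x\in\R^d$, the plan defines a probability $\Q_x$ by changing the
conditional law of each $\xi_I$ given $\cG_{n(I)}$.
\begin{itemize}
\item If $I\notin\Pi$, the mean of $\xi_I$ is changed to
$\zeta_I=\gamma_I^{-1}f_I\,g(y_I(x))\one_{\{\omega_I\le A\}}$.
\item If $I\in\Pi$ and $|y_I(x)|\le n(I)$, then $\xi_I$ is conditioned on
\begin{equation}\label{eq:avoid}
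 |y_I(x)+\gamma_I\xi_I|>\omega_I.
\end{equation}
\item Otherwise, the law of $\xi_I$ is unchanged.
\end{itemize}
The law of $R$ is unchanged, and the variables of one generation remain
conditionally independent. For $I\in\Pi$, inequality \eqref{eq:avoid} implies
$x\notin X(I)$.

Let $\rho_I(x)$ be the density of the new conditional law with respect to the
old one, so that $\dd\Q_x/\dd\Prob=\prod_I\rho_I(x)$. The \emph{cost} at $I$
is
\[
 \chi_I(x)=\log\E\bigl[\rho_I(x)^2\mid\cG_{n(I)}\bigr].
\]
In the three cases it equals, respectively, $|\zeta_I|^2$, minus the
logarithm of the conditional probability of \eqref{eq:avoid}, and zero.

For a ball $U\subset\R^d$, let $\Q_U$ be the joint law obtained by choosing
$x$ uniformly in $U$ and then sampling from $\Q_x$. Put
$\delta=\frac12\alpha\log2$. We say that the plan \emph{overspends} at $x$ if
\[
 \sum_{n(I)\le n}\chi_I(x)>\delta n\qquad\text{for some }n\ge n_0.
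\]

\begin{proposition}[Selection of an uncovered point]\label{prop:selection}
Suppose that, for every ball $U$, every $\eps\in(0,1)$, and every large
$n_0$, there is a plan that overspends with $\Q_U$-probability at most
$\eps$. Then $X(E)$ is almost surely nowhere dense.
\end{proposition}

\begin{proof}
Fix $U$, $\eps$, $n_0$ and such a plan. Define
\[
 D_m(x)=\prod_{n_0\le k<m}
 \Bigl(\one\Bigl\{\sum_{n(I)\le k}\chi_I(x)\le\delta k\Bigr\}
       \prod_{n(I)=k}\rho_I(x)\Bigr).
\]
This is constant for large $m$; call the final value $D(x)$. The average
$Y=|U|^{-1}\int_UD(x)\dd x$ satisfies $\E Y\ge1-\eps$.

The indicator at generation $k$ is $\cG_k$-measurable. Hence
$D_m(x)^2\exp\{-\sum_{n(I)<m}\chi_I(x)\}$ is a supermartingale, and
\[
 \E D_m(x)^2\le e^{\delta m}=2^{\alpha m/2}.
\]

If $n(I)=n$, the factor $\rho_I(x)$ differs from one only when
$|X_I(t_I)-x|\le n2^{-Hn}$. For $x\ne x'$, let $m\ge n_0$ be the least
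integer with $2m2^{-Hm}<|x-x'|$. At each cluster of generation at least $m$,
one of the factors $\rho_I(x)$ and $\rho_I(x')$ equals one. Their product
therefore has conditional mean one, and
\[
 \E\,D(x)D(x')\le\E\,D_m(x)D_m(x')\le
 \begin{cases}1,&m=n_0,\\ 2^{\alpha m/2},&m>n_0.\end{cases}
\]
The pairs in $U\times U$ with a given $m>n_0$ have measure
$O(|U|m^d2^{-\alpha m})$. Thus $\E Y^2\le1+o(1)$ as $n_0\to\infty$, uniformly
over plans. By Cauchy--Schwarz,
\[
 \Prob\{Y>0\}\ge(1-\eps)^2-o(1).
\]

By Lemma~\ref{lem:osc}, outside an event of $\Prob$-probability at most
$C\sum_{n\ge n_0}2^ne^{-cn^2}$ we have $\omega_I+\gamma_I|\xi_I|<n(I)$ for
every $I\in\Pi$. In that case \eqref{eq:avoid} holds automatically whenever
$|y_I(x)|>n(I)$. If $D(x)>0$, it also holds at the other members of $\Pi$, so
$x\notin X(E)$. Consequently,
\[
 \Prob\{U\not\subset X(E)\}\ge(1-\eps)^2-o(1).
\]
Let $n_0\to\infty$ and then $\eps\to0$. Finally, intersect over the balls
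with rational centres and radii, and use compactness of $X(E)$.
\end{proof}

\subsection{The effect of the drift}

\begin{lemma}[Occupation estimate]\label{lem:occupation}
For $I\in\cT$ of generation $n$ and every Borel function $\Phi\ge0$,
\[
 \int_{\R^d}\E_{\Q_x}\Phi(y_I(x),\omega_I)\dd x
 \le2^{-\alpha n}e^{-F_I/4}
 \Bigl\|\int_{\R^d}\Phi(y,\omega_I)(1+|y|)\dd y\Bigr\|_{L^2(\Prob)}.
\]
\end{lemma}

\begin{proof}
Let $J_k$ and $\Omega_k$ be as in Lemma~\ref{lem:osc}, and write
$f_k=f_{J_k}$ for $k<n$. No strict ancestor of $I$ belongs to $\Pi$. We can
therefore realize all the laws $\Q_x$ along this line from one sample of
$\Prob$, by adding the drifts recursively. Put $b_{n_0}=-x$ and
\begin{equation}\label{eq:recursion}
 z_k=2^{Hk}\bigl(X_{J_k}(t_{J_k})+b_k\bigr),\qquad
 b_{k+1}=b_k+2^{-Hk}f_k\,g(z_k)\one_{\{\omega_{J_k}\le A\}}.
\end{equation}
Then $(z_n,\omega_I)$ has, under $\Prob$, the law of $(y_I(x),\omega_I)$
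under $\Q_x$.

Fix the sample. Since $f_k\|Dg\|\le1/2$, each map $b_k\mapsto b_{k+1}$ is a
diffeomorphism of $\R^d$. So is $x\mapsto z_n$, and its Jacobian has absolute
value $2^{\alpha n}\Delta$, where
\[
 \Delta=\prod_{k<n}
 \det\bigl(\mathrm{Id}+f_k\one_{\{\omega_{J_k}\le A\}}Dg(z_k)\bigr).
\]

We bound $\Delta$ in terms of the final value $y=z_n$. By
\eqref{eq:constants} and $|g|\le4A$, we have $|b_n-b_k|\le A2^{-Hk}$. Also
$|X_{J_k}(t_{J_k})-X_I(t_I)|\le2^{-Hk}\Omega_k$. Hence
\[
 |z_k|\le A+\Omega_k+2^{-H(n-k)}|y|.
\]
Call $k$ \emph{good} if $\Omega_k\le A$ and $2^{-H(n-k)}|y|\le A$. For good
$k$ we have $\omega_{J_k}\le A$ and $|z_k|\le3A$. The corresponding factor of
$\Delta$ is then $(1+f_k)^d\ge e^{f_k/2}$. Every factor is at least
$(1-C_1f_k)^d\ge e^{-2dC_1f_k}$. With $S=\sum_{k<n}f_k\Omega_k$, the other
indices satisfy
\[
 \sum_{k\text{ not good}}f_k\le\frac SA+\frac{f_0}H\log_2(1+|y|).
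\]
Using \eqref{eq:constants} again, we obtain
\[
 \Delta^{-1}\le e^{-F_I/2}\,e^{C_2S/A}\,(1+|y|).
\]

Change variables from $x$ to $y$, take expectations, and apply
Cauchy--Schwarz. Lemma~\ref{lem:osc} and the choice of $A$ give
$\|e^{C_2S/A}\|_{L^2(\Prob)}\le e^{F_I/4}$, which proves the estimate.
\end{proof}

\begin{corollary}[Expected costs]\label{cor:cost}
For every ball $U$ and every $I\in\cT$,
\[
 \E_{\Q_U}\chi_I\lesssim|U|^{-1}2^{-\alpha n(I)}e^{-F_I/4}f_I^2.
\]
\end{corollary}

\begin{proof}
If $I\notin\Pi$, then $\chi_I\lesssim f_I^2\one_{\{|y_I|\le4A\}}$, and
Lemma~\ref{lem:occupation} applies directly.

If $I\in\Pi$, then $\chi_I\le\Phi(y_I,\omega_I)$, where
\[
 \Phi(y,\omega)=-\log\Prob\{|y+\gamma_I\xi|>\omega\}
\]
and $\xi$ is standard Gaussian. The event in this formula contains
$\{\gamma_I|\xi|>\omega,\ \xi\cdot y\ge0\}$, so $\Phi\lesssim1+\omega^2$. If
$|y|\ge2\omega+C$, its complement lies in $\{\gamma_I|\xi|\ge|y|/2\}$, so
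$\Phi\lesssim e^{-c|y|^2}$. Thus
$\int\Phi(y,\omega)(1+|y|)\dd y\lesssim(1+\omega)^{d+3}$. The moments of
$\omega_I$ are bounded by Lemma~\ref{lem:osc}.
\end{proof}

\section{Construction of plans}

Fix $U$, $\eps$ and a large $n_0$. In each of the two cases we construct the
plan required by Proposition~\ref{prop:selection}. Constants may now depend
on $U$.

\subsection{Sets of zero capacity}

\begin{proof}[Proof of Theorem~\ref{main:capacity}(2)]
For $T>n_0$, form a network from the clusters of generations $n_0,\dots,T$
and a root joined to every member of $\cC_{n_0}$. Let $I^-$ denote the parent
of $I$. Give the edge from $I^-$ to $I$ the conductance
$2^{-\alpha n(I)}/n(I)$.

We claim that the effective conductance between the root and $\cC_T$ tends to
zero as $T\to\infty$. Otherwise Thomson's principle \cite[Chapter~2]{LP}
gives unit flows of bounded energy for arbitrarily large $T$. A limit of
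these flows is a probability measure $\mu$ on $E$ with
\[
 \sum_{n\ge n_0}n2^{\alpha n}\sum_{I\in\cC_n}\mu(I)^2<\infty.
\]
Points of $E$ at distance at most $2^{-n}$ lie in one member of $\cC_n$.
Hence $\mathcal E_{1+u}(\mu)<\infty$, contrary to the hypothesis.

Let $\eta>0$. By Dirichlet's principle, for large $T$ there is a function
$\phi$ on the network with values in $[0,1]$, equal to one at the root and to
zero on $\cC_T$, such that
\begin{equation}\label{eq:dirichlet}
 \sum_{n=n_0}^T\frac{2^{-\alpha n}}{n}
 \sum_{I\in\cC_n}(\phi_{I^-}-\phi_I)^2\le\eta.
\end{equation}
Replacing $\phi$ by its running minimum from the root, we may assume that it
is nonincreasing along lines of descent.

Let $\Pi$ consist of the first cluster on each line for which
$\phi_I<e^{-f_0/8}\phi_{I^-}$. Such a cluster exists because $\phi$ vanishes
on $\cC_T$. For $I\in\cT\setminus\Pi$, put
$f_I=8\log(\phi_{I^-}/\phi_I)\in[0,f_0]$. Then, for every $I\in\cT$,
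\[
 e^{-F_I/4}=\phi_{I^-}^2,\qquad f_I\,\phi_{I^-}\lesssim\phi_{I^-}-\phi_I.
\]
Corollary~\ref{cor:cost} and \eqref{eq:dirichlet} give
\[
 \E_{\Q_U}\sum_I\frac{\chi_I}{n(I)}\lesssim\eta.
\]
If the plan overspends, this sum exceeds $\delta$. For small $\eta$, Markov's
inequality bounds the probability of that event by $\eps$.
\end{proof}

\subsection{Homogeneous sets}

Here expected costs alone are not enough, since the allowance must be
respected in every one of a large number of blocks of generations. We obtain
this from a maximal inequality.

\begin{proof}[Proof of Theorem~\ref{main:exact}(2)]
Each $I\in\cC_n$ contains $E\cap B(t_I,2^{-n})$ and is covered by boundedly
many balls of this radius centred in $E$. Hence
\begin{equation}\label{eq:mass}
 2^{\alpha n}\mu(I)\sim1/N_n\qquad(I\in\cC_n).
\end{equation}

\smallskip\noindent\emph{Step 1: the plan.}
Let $\eta>0$. For $2^j\le n<2^{j+1}$ put $\eta_n=\eta2^j/(e_jN_n)$. The sum
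of $\eta_n$ over this block is $\eta2^j$. Therefore
\begin{equation}\label{eq:allowance}
 \eta_n\le\eta n,\qquad\sum_{k\le n}\eta_k\le2\eta n.
\end{equation}
Starting from $m_{n_0}=1$, define
\[
 f_n=m_n^{-1/4}\Bigl(\frac{\eta_n}{N_n}\Bigr)^{1/2},\qquad
 m_{n+1}=m_ne^{-f_n/4},
\]
and stop at the first $T\ge n_0$ with $f_T>f_0$. For $n<T$ in the $j$th
block,
\[
 m_{n+1}^{1/4}\le m_n^{1/4}\Bigl(1-\frac{f_n}{32}\Bigr)
 =m_n^{1/4}-\frac1{32N_n}\Bigl(\frac{\eta2^j}{e_j}\Bigr)^{1/2}.
\]
The decrements over a complete block sum to $(\eta2^je_j)^{1/2}/32$. Since
$\mathcal D(E)=\infty$ and $m_n>0$, the time $T$ is finite.

Take $\Pi=\cC_T$, and $f_I=f_n$ for $I\in\cC_n$ with $n<T$. Write
$F_n=\sum_{n_0\le k<n}f_k$, so that $m_n=e^{-F_n/4}$. The stopping rule gives
\[
 N_Tm_T\le N_Tm_T^{1/2}<\eta_T/f_0^2\lesssim\eta T.
\]
By Corollary~\ref{cor:cost},
\begin{equation}\label{eq:terminal}
 \E_{\Q_U}\sum_{I\in\cC_T}\chi_I\lesssim\eta T.
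\end{equation}
The constants here and below do not depend on $\eta$ or $T$.

\smallskip\noindent\emph{Step 2: an approximate martingale.}
For $t\in E$, let $I_k(t)$ be the member of $\cC_k$ containing $t$. For
$n_0\le n\le T$, let $q_{n,t}$ be the centred Gaussian density on $\R^d$ with
coordinate variance
$\sum_{k=n}^T2^{-2Hk}\gamma_{I_k(t)}^2\sim2^{-2Hn}$. Define
\[
 M_n=\int q_{n,t}\bigl(X_{I_n(t)}(t)-x\bigr)\dd\mu(t).
\]
Under $\Prob$ this is a $\cG_n$-martingale for each $x$.

Call $I\in\cC_n$ \emph{active} if $\omega_I\le A$ and $|y_I(x)|\le4A$, and
let $P_n$ be the number of active clusters. On an active cluster,
$|X_I(t)-x|\le5A2^{-Hn}$, so the integrand is at least $c2^{\alpha n}$. By
\eqref{eq:mass},
\[
 P_n\lesssim N_nM_n.
\]
For $n<T$, only active clusters receive a drift. It moves each of them by
$O(f_n2^{-Hn})$, while $\|\nabla q_{n,t}\|_\infty\lesssim2^{(\alpha+H)n}$.
Consequently,
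\begin{align}
 \E_{\Q_x}[M_{n+1}\mid\cG_n]&\le M_n+Cf_nP_n/N_n\le(1+C'f_n)M_n,
 \label{eq:super}\\
 \sum_{I\in\cC_n}\chi_I&\lesssim f_n^2P_n\lesssim f_n^2N_nM_n
 =\eta_n\,m_n^{-1/2}M_n.\label{eq:pathcost}
\end{align}

For $n\le T$, the contribution of $I\in\cC_n$ to $M_n$ is at most
$C2^{\alpha n}\mu(I)\exp\{-c(|y_I|-\omega_I)_+^2\}$. Apply
Lemma~\ref{lem:occupation} and sum over $I$ to obtain
\begin{equation}\label{eq:meanM}
 \E_{\Q_U}M_n\lesssim m_n.
\end{equation}

\smallskip\noindent\emph{Step 3: a maximal inequality.}
For an integer $k\ge0$, consider the indices $n\in[n_0,T]$ with
$k\le F_n<k+1$. They form an interval, over which the factors $1+C'f_n$ in
\eqref{eq:super} have bounded product. Thus $M_n$ is comparable there to a
nonnegative supermartingale. By \eqref{eq:meanM}, its initial mean is
$O(e^{-k/4})$. The supermartingale maximal inequality gives, for $\Lambda>0$,
\[
 \Q_U\Bigl\{\max_{k\le F_n<k+1}M_n>\Lambda e^{-(k+1)/8}\Bigr\}
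 \lesssim\Lambda^{-1}e^{-k/8}.
\]
Sum over $k$, and fix $\Lambda$ so large that
\[
 \Q_U\{M_n\le\Lambda m_n^{1/2}\text{ for all }n_0\le n\le T\}\ge1-\eps/2.
\]
This choice is independent of $\eta$.

On this event, \eqref{eq:allowance} and \eqref{eq:pathcost} bound the cost of
the drifts up to any generation $n$ by $C\Lambda\eta n$. Choose $\eta$ so
small that this is at most $\delta n/2$. Decreasing $\eta$ further, we see
from \eqref{eq:terminal} that the cost at generation $T$ exceeds $\delta T/2$
with probability at most $\eps/2$. The plan therefore overspends with
probability at most $\eps$.
\end{proof}

\part{Examples}\label{part:examples}

\section{Optimality of the capacity tests}

\subsection{Sets with prescribed covering numbers}

Put $\lambda=\frac12\min\{\alpha,1-\alpha\}$.

\begin{lemma}\label{lem:digits}
Let $\nu_n>0$ satisfy $|\log_2(\nu_{n+1}/\nu_n)|\le\lambda$ for all large
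$n$. There is a porous homogeneous set $E$ with $N_n\sim\nu_n$. For every
weight $w$, this set satisfies
\[
 \Capa_w(E)>0\quad\Longleftrightarrow\quad\sum_n\frac{w(n)}{\nu_n}<\infty.
\]
\end{lemma}

\begin{proof}
For large $n$, the increments of $\alpha n+\log_2\nu_n$ lie in
$[\alpha-\lambda,\alpha+\lambda]\subset(0,1)$. Let $S$ be the set of large
$n$ at which its integer part increases, and put
\[
 E=\Bigl\{\sum_{n\in S}\tau_n2^{-n}:\tau_n\in\{0,1\}\Bigr\}.
\]
If $n\notin S$, then $E$ misses the open right half of every dyadic interval
of length $2^{-(n-1)}$. The complement of $S$ has bounded gaps, so $E$ is
porous. For the measure $\mu$ with independent fair digits and $t\in E$,
\[
 \mu(B(t,2^{-n}))\sim2^{-\#(S\cap[1,n])}\sim2^{-\alpha n}/\nu_n.
\]
Thus $\mu$ is homogeneous and $N_n\sim\nu_n$.

For every probability measure $\mu'$ on $E$,
\[
 \mathcal E_w(\mu')\sim\sum_{n\ge0}w(n)2^{\alpha n}\,
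 (\mu'\times\mu')\{|s-t|\le2^{-n}\}.
\]
The last factor is at least $1/\cN(2^{-n})$ by Cauchy--Schwarz, and it has
this order when $\mu'=\mu$.
\end{proof}

\subsection{The two thresholds}

\begin{proof}[Proof of Theorem~\ref{main:optimal}]
The two ``if'' statements follow from Theorem~\ref{main:capacity}. We
construct the counterexamples.

\smallskip\noindent\emph{A divergent integral.}
Suppose that $\int_1^\infty du/w(u)=\infty$. Then $a_j=2^j/w(2^j)$ has a
divergent sum. Put $s_j=a_0+\dots+a_j$ and $A_j=a_j/s_j$. By the Abel--Dini
theorem,
\[
 \sum_jA_j=\infty,\qquad
 \sum_j\frac{A_j^2}{a_j}=\sum_j\frac{a_j}{s_j^2}<\infty.
\]
Since $w$ is a weight, $a_{j+1}\sim a_j$ and $A_{j+1}\sim A_j$. Set
$\nu_{2^j}=4^j/A_j^2$ and interpolate $\log\nu_n$ linearly. Then
$\nu_{n+1}/\nu_n\to1$, and $\nu_n\sim4^j/A_j^2$ on the $j$th block. The set
given by Lemma~\ref{lem:digits} satisfies
\[
 \mathcal D(E)\sim\sum_jA_j=\infty,\qquad
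 \sum_n\frac{w(n)}{\nu_n}\sim\sum_j\frac{A_j^2}{a_j}<\infty.
\]
Thus $\Capa_w(E)>0$, while $B_H(E)$ is almost surely nowhere dense by
Theorem~\ref{main:exact}. This image has positive measure by
\eqref{eq:classical}.

\smallskip\noindent\emph{A superlinear weight.}
Suppose that $\limsup_{u\to\infty}w(u)/u=\infty$. Choose increasing integers
$n_k\ge1$ with $w(n_k)\ge k^4n_k$, and put
\[
 \nu_n=\min_{k\ge1}\ k^4n_k\,2^{\lambda|n-n_k|}.
\]
Lemma~\ref{lem:digits} applies. Since $w(n_k)/\nu_{n_k}\ge1$ for every $k$,
the resulting set has $\Capa_w(E)=0$. On the other hand, subadditivity of the
square root gives
\[
 \mathcal D(E)\lesssim\sum_k(k^4n_k)^{-1/2}
 \sum_j\Bigl(2^j\sum_{2^j\le n<2^{j+1}}2^{-\lambda|n-n_k|}\Bigr)^{1/2}
 \lesssim\sum_kk^{-2}<\infty.
\]
Here the terms with $2^j\le2n_k$ contribute $O(n_k^{1/2})$ to the sum over
$j$, and the others contribute $O(1)$. By Theorem~\ref{main:exact}, $B_H(E)$
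almost surely has interior.

Finally, no weight satisfies both $w(u)=O(u)$ and
$\int_1^\infty du/w(u)<\infty$.
\end{proof}

\section{Delayed Cantor sets at the critical index}

Let $d=1$, $0<\beta<1$ and $M\ge100$. For a binary word $\tau$ of length $n$,
let $S_k(\tau)$ count the ones among its first $k$ letters, and put
\[
 \ell_\tau=M^{-n}2^{S_{\lfloor\beta n\rfloor}(\tau)-\beta S_n(\tau)}.
\]
The set $E_{\beta,M}\subset[0,1]$ of \cite{BBFLX} has construction intervals
$I_\tau$ of these lengths, with the two children at the ends of their parent.
The ratios of child to parent lie in $[1/(2M),2/M]$. By
\cite[Theorem~4.2]{BBFLX}, its Hausdorff dimension is $H_0=\log2/\log M$.

\begin{corollary}\label{cor:delayed}
If $H\le H_0$, then $B_H(E_{\beta,M})$ almost surely contains an interval. If
$H>H_0$, it is almost surely Lebesgue null.
\end{corollary}

\begin{proof}
For $H>H_0$, H\"older continuity bounds the dimension of the image by
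$H_0/H<1$.

Let $H\le H_0$. Let $\mu$ be the measure whose digits are independent, the
$k$th being one with probability $\frac12+\frac14k^{-1/4}$. The entropy of
that digit is $1-O(k^{-1/2})$ bits. By Hoeffding's inequality and
Borel--Cantelli, the length-$n$ prefixes $\tau$ of almost every sequence
satisfy
\[
 S_n(\tau)=\tfrac12n+\tfrac13n^{3/4}+O(n^{2/3}),\qquad
 \mu(I_\tau)=2^{-n+O(n^{2/3})}.
\]
Since $M^{H_0}=2$ and $\beta^{3/4}>\beta$, it follows that
\[
 \mu(I_\tau)\,\ell_\tau^{-H}\le\mu(I_\tau)\,\ell_\tau^{-H_0}
 =2^{-\frac13H_0(\beta^{3/4}-\beta)n^{3/4}+O(n^{2/3})}.
\]

Two points with longest common prefix $\tau$ are at distance comparable to
$\ell_\tau$. For $w(u)=(1+u)^2$, the potential of $\mu$ at almost every point
is therefore bounded by a constant times the convergent series
$\sum_n(1+n)^2\mu(I_\tau)\ell_\tau^{-H}$, taken over its prefixes. Restrict
$\mu$ to a set of positive measure on which the potential is bounded. This
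gives $\Capa_w(E_{\beta,M})>0$, and Theorem~\ref{main:capacity}(1) applies.
\end{proof}

\section{Further questions}

Porosity is used in Part~\ref{part:holes} to shift one cluster without moving
its neighbours. We have not removed it. Does $\Capa_{1+u}(E)=0$ force a
nowhere dense image for every compact set?

For inhomogeneous sets lying between the two tests of
Theorem~\ref{main:capacity}, we do not have an exact criterion.
Theorem~\ref{main:optimal} shows that it cannot be the positivity of a single
weighted capacity. It also remains to decide whether, for every such set
whose image has interior, some fixed measure on the set has a continuous
local time, as happens in Theorem~\ref{main:exact}.

\end{document}
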